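\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{keylem}[thm]{Key Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lin}{Lin}

\begin{document}

\title{A short proof of the classification of\\
Alexandrov spaces with $2^n$ extremal points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lebedeva proved that a nonnegatively curved Alexandrov space of dimension $n$
with $2^n$ extremal points is a quotient of $\R^n$ by a crystallographic group,
and determined the groups that occur.
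We give a short proof of both results.
\end{abstract}

\section{Introduction}

A point of an Alexandrov space is \emph{extremal} if no two directions at this
point make an obtuse angle. Such points are the one-point extremal subsets of
Perelman and Petrunin \cite{PP}.

Perelman \cite{Per} showed that in dimension $n$ nonnegative curvature allows
no more than $2^n$ extremal points. His argument, recalled in
Subsection~\ref{sub:bound}, adapts the solution by Danzer and Gr\"unbaum
\cite{DG} of a problem of Erd\H os on sets in $\R^n$ without obtuse angles.

Following Lebedeva \cite{Leb}, we call a nonnegatively curved $n$-dimensional
Alexandrov space with $2^n$ extremal points an \emph{$n$-box}. Rectangular
parallelepipeds are examples, and so are the quotients of flat tori by
$v\mapsto -v$. Boxes are classified in \cite{Leb} by two theorems, and our aim
is to give simpler proofs of them.

\begin{thm}\label{main1}
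Every $n$-box is isometric to $\R^n/\Gamma$ for some discrete cocompact group
$\Gamma$ of isometries of $\R^n$.
\end{thm}

The second theorem says which groups appear. It uses the following notion.

\begin{dfn}
A point $x\in\R^n$ is \emph{singular} for a group $\Gamma$ of affine
transformations if it is the only fixed point of some subgroup of $\Gamma$,
or, equivalently, of the stabilizer $\Gamma_x$.
\end{dfn}

\begin{prop}\label{prop:singular}
Let $\Gamma$ be a discrete group of isometries of $\R^n$. Then $\R^n/\Gamma$
is a nonnegatively curved $n$-dimensional Alexandrov space, and the image of
$x\in\R^n$ is extremal exactly when $x$ is singular.
\end{prop}

\begin{proof}
The first statement is standard \cite{BGP}. The space of directions at the
image of $x$ is $S^{n-1}/\Gamma_x$. If $\Gamma_x$ fixes a unit vector, it has
diameter $\pi$. Otherwise each $\Gamma_x$-orbit in $S^{n-1}$ has zero sum, so
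it meets every closed hemisphere, and the diameter is at most $\pi/2$.
\end{proof}

Let $W$ be the group generated by the reflections in the facets of the cube
$[0,1]^n$. It consists of the maps $v\mapsto Dv+b$, where $D$ is a diagonal
matrix with entries $\pm1$ and $b\in2\Z^n$.

\begin{thm}\label{main2}
Suppose that a group $\Gamma$ of isometries of $\R^n$ is affinely conjugate to
a subgroup of $W$ for which all vertices of the cube are singular. Then
$\R^n/\Gamma$ is an $n$-box. Every $n$-box is of this form.
\end{thm}

The only earlier proof we know is the one in \cite{Leb}. There a box is first
shown to be polyhedral, by means of Li's Lipschitz-volume rigidity \cite{Li},
the splitting theorems of Alexander and Bishop \cite{AB}, and the local
characterization of polyhedral spaces \cite{LP}. The angles at the faces of
codimension $2$ are then found by a descent over pairs of vertices. The groups
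are found by a case analysis of adjacent faces of Voronoi cells.

We keep the outline of \cite{Leb}: the volume equality makes the squared
distances to extremal points quadratic along geodesics, a hypothetical bad
point is pushed away from the extremal points, and Thurston's theorem on
orbifolds reduces everything to codimension $2$. But we use none of the three
results just listed, and we do not pass through polyhedral spaces. One lemma
on critical points, applied to two explicit functions, takes their place.
An angle in codimension $2$ is read off from a single function on a
two-dimensional cone, and the groups are found by showing directly that
adjacent Voronoi cells are translates of each other.

\paragraph{Structure of the paper.}
Subsection~\ref{sub:bound} contains the bound $2^n$ and a description of the
cut loci of extremal points in a box. Section~\ref{sec:prelim} states the two
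theorems that we quote and proves two facts about cones.
Theorem~\ref{main1} is proved in Sections~\ref{sec:cone} and~\ref{sec:orb},
and Theorem~\ref{main2} in Section~\ref{sec:group}.

\subsection{The bound and its equality case}\label{sub:bound}

Alexandrov spaces are complete, connected and of dimension $n\ge1$. They may
have boundary and are not assumed compact. A geodesic is a shortest path, and
$\vol$ is the $n$-dimensional Hausdorff measure. We freely use the basic theory
\cite{BGP,Pet07}: comparison, non-branching of geodesics, first variation,
the splitting theorem, the Bishop--Gromov inequality, and gradient curves of
distance functions.

\begin{nota}
Let $A$ be a nonnegatively curved $n$-dimensional Alexandrov space and $E$ the
set of its extremal points. For distinct $e,e'\in E$ put
\[
f_e=\tfrac12\dist_e^2,\qquad
g_{ee'}=|ee'|^2+2(f_{e'}-f_e).
\]
Let $V_e$ be the set of points strictly closer to $e$ than to any other point
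of $E$. Let $U_e$ be the complement of the cut locus of $e$; it consists of $e$
and the interior points of geodesics starting at $e$. For $x\in U_e$ the
geodesic $[ex]$ is unique, and we write $h_e(x)$ for its midpoint.
\end{nota}

\begin{lem}\label{lem:mid}
The function $g_{ee'}$ is nonnegative on $A$ and positive on $U_e$. If $z$ is
the midpoint of a geodesic $[ex]$, then
\[
|e'z|^2-|ez|^2\ge\tfrac12\, g_{ee'}(x).
\]
In particular, $h_e(U_e)\subset V_e$.
\end{lem}

\begin{proof}
Angles at $e'$ are at most $\pi/2$, so $|ex|^2\le|ee'|^2+|e'x|^2$ by hinge
comparison. This says that $g_{ee'}\ge0$. Along a unit speed geodesic from $e$
we have $f_e''=1$ and $f_{e'}''\le1$, so $g_{ee'}$ is concave there. Since
$g_{ee'}(e)=2|ee'|^2>0$, it is positive except possibly at the end of the
geodesic, and $g_{ee'}(z)\ge|ee'|^2+\frac12g_{ee'}(x)$.
\end{proof}

\begin{thm}[Perelman]\label{thm:bound}
The set $E$ has at most $2^n$ points. If it has $2^n$ points, then $A$ is
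compact.
\end{thm}

\begin{proof}
For $0<t<1$, the points at fraction $t$ of the geodesics from $e$ to points of
the ball $B(e,R)$ form a subset of $U_e\cap B(e,R)$. By comparison, this subset
has a $\frac1t$-Lipschitz map onto $B(e,R)$. Letting $t\to1$, we see that $U_e$
has full measure. Likewise $h_e$ has a $2$-Lipschitz inverse, so
\begin{equation}\label{eq:vol}
\vol h_e(X)\ge2^{-n}\vol X\quad\text{for Borel sets }X\subset U_e.
\end{equation}

Take $m\ge2^n$ extremal points within distance $d$ of a point $p$. The
corresponding sets $h_e(U_e\cap B(e,R))$ are disjoint, by Lemma~\ref{lem:mid}.
Therefore
\[
\vol B(p,\tfrac R2+d)\ge m\,2^{-n}\vol B(p,R-d).
\]
Nonempty open sets have positive volume, so for large $R$ this is possible only
if $A$ is bounded and $m=2^n$.
\end{proof}

\begin{cor}\label{cor:cut}
In an $n$-box,
\[
U_e=\{x : g_{ee'}(x)>0\text{ for all }e'\in E\setminus\{e\}\}.
\]
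This set is open and dense. The map $h_e\colon U_e\to V_e$ is a bijection that
divides volumes by $2^n$.
\end{cor}

\begin{proof}
The $2^n$ disjoint sets $h_e(U_e)$ have volume at least $2^{-n}\vol A$ each.
Hence their union is dense, and \eqref{eq:vol} is an equality for $X=U_e$, and
so for every $X$. By compactness, every point $z$ is the midpoint of a geodesic
from some extremal point. If $z\in V_e$, this extremal point is $e$, by
Lemma~\ref{lem:mid}.

Let the midpoint $z$ of a geodesic $[ex]$, $x\ne e$, lie in $V_e$. The points
of $[ex]$ slightly beyond $z$ are also in $V_e$, so they too are midpoints of
geodesics from $e$. As geodesics do not branch, $[ex]$ extends beyond $x$; that
is, $x\in U_e$. Thus $h_e(U_e)=V_e$. If all $g_{ee'}(x)$ are positive, then the
midpoint of $[ex]$ lies in $V_e$ by Lemma~\ref{lem:mid}, and so $x\in U_e$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

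\subsection{Two quoted theorems}

\begin{thm}[Petrunin \cite{Pet98}]\label{thm:pet}
In a finite-dimensional Alexandrov space, the tangent cones at any two interior
points of a geodesic are isometric.
\end{thm}

We need only one consequence. The density
$\theta(p)=\lim_{r\to0}r^{-n}\vol B(p,r)$ is the volume of the unit ball of the
tangent cone $T_p$, so it is constant on the interior of a geodesic.

\begin{thm}[Thurston, see \cite{MM}]\label{thm:dev}
Let $X$ be a Euclidean space or a unit sphere of dimension at least $2$ in the
spherical case. Suppose that each point of a compact length space $O$ has a
neighborhood isometric to an open set in the quotient of $X$ by a finite group
of isometries. Then $O$ is isometric to $X/\Gamma$ for a discrete group
$\Gamma$ of isometries of $X$.
\end{thm}

That this metric description of an orbifold agrees with the usual one is shown
in \cite[Section~2.1]{Lan}. We call a point of an $n$-dimensional space
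\emph{good} if it has a neighborhood isometric to an open set in $\R^n/H$ for
some finite group $H\subset O(n)$.

\subsection{Cones}

By a cone we mean a Euclidean cone of nonnegative curvature; its vertex is
denoted by $o$. By the splitting theorem, the lines through the vertex of $T_x$
form a Euclidean factor $\Lin_x$ of $T_x$. In $\R^n/H$ this factor is the
subspace fixed by $H$.

\begin{lem}\label{lem:link}
Let $C$ be a cone of dimension $m\ge3$. If all points $(0,c)\in\R^k\times C$
with $c\ne o$ are good, then $(0,o)$ is good.
\end{lem}

\begin{proof}
Let $\Sigma\subset C$ be the unit sphere with its length metric, and let
$\xi\in\Sigma$. Identify a small ball about $(0,\xi)$ with a ball about the
origin in $\R^{k+m}/H$. The directions of $\R^k$ and the radial unit vector $p$
at $\xi$ lie on lines in the tangent cone, so they come from vectors fixed by
$H$. Thus $\R^{k+m}/H=\R^k\times(\R^m/H)$ with $p\in\R^m$ fixed by $H$.

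The geodesic of $C$ from $\xi$ with small initial vector $v$ ends at distance
$|p+v|$ from $o$. Hence, near $\xi$, the space $\Sigma$ is the quotient by $H$
of the unit sphere in $\R^m$ centered at $-p$. By Theorem~\ref{thm:dev},
$\Sigma=S^{m-1}/H'$ for a finite group $H'$, and so $C=\R^m/H'$.
\end{proof}

The next lemma uses an obvious remark.

\begin{quote}
$(*)$ Let a continuous function $g\ge0$ on a segment be locally affine where
it is positive. If $g$ vanishes at both ends, then it vanishes identically.
\end{quote}

\begin{lem}\label{lem:plane}
Let $D$ be a disc about the vertex of the cone over a circle of length
$\alpha<2\pi$. Suppose that $g\colon D\to[0,\infty)$ is continuous, $g(o)=0$,
the set $\{g>0\}$ is dense, and $g$ is locally affine on this set. Then
$\alpha=\pi$.
\end{lem}

\begin{proof}
If $g$ were positive on $D\setminus\{o\}$, its gradient would be a parallel
field there. The holonomy is a nontrivial rotation, so this field would vanish
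and $g$ would be constant, which is impossible. Hence $g(y)=0$ for some
$y\ne o$.

Lift $g$ to the universal cover of $D\setminus\{o\}$, with polar angle
$\varphi\in\R$ and $y$ at $\varphi=0$. The lift is $\alpha$-periodic in
$\varphi$. It has no zero $y'$ in the open half-disc $0<\varphi<\pi$, since
otherwise it would vanish on the solid triangle $oyy'$ by $(*)$. So it is
affine on this half-disc. By $(*)$ it vanishes on $[oy]$, and therefore on the
whole bounding diameter. In particular it has zeros at $\varphi=\pi$, and the
same argument shows that it has none with $\pi<\varphi<2\pi$. But it has a zero
at $\varphi=\alpha\in(0,2\pi)$. Hence $\alpha=\pi$.
\end{proof}

\section{A box is conical outside each cut locus}\label{sec:cone}

From now on $\A$ is an $n$-box. For $x\in U_e$, let $\log_ex\in T_e$ be the
initial vector of the geodesic $[0,1]\to\A$ from $e$ to $x$, and let
$\nabla_xf_e\in T_x$ be its velocity at $x$. Since this geodesic extends,
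\[
\nabla_xf_e\in\Lin_x\qquad\text{and}\qquad
d_xf_e=\langle\nabla_xf_e,\cdot\,\rangle .
\]

\begin{prop}\label{prop:log}
The map $\log_e$ is a locally distance-preserving homeomorphism of $U_e$ onto
an open subset of the cone $T_e$.
\end{prop}

\begin{proof}
Write $h=h_e$. We first show that, for every $x\in U_e$,
\begin{equation}\label{eq:lip}
\limsup_{y\to x}\frac{|h(x)h(y)|}{|xy|}\le\frac12 .
\end{equation}
We compare the volumes of two small balls, in the spirit of
\cite[Section~3]{Li}. Put $z=h(x)$, $u=h(y)$ and $r=|zu|$. As $[ex]$ is unique,
$r\to0$ when $y\to x$. If \eqref{eq:lip} fails, then there are
$\delta\in(0,\frac12)$ and a sequence $y\to x$ with $|xy|\le2(1-2\delta)r$.

For small $r$ the disjoint balls $B(z,(1-\delta)r)$ and $B(u,\delta r)$ lie in
$V_e$. The $2$-Lipschitz map $h^{-1}$ sends both into $B(x,2(1-\delta)r)$. By
Corollary~\ref{cor:cut},
\[
\vol B(z,(1-\delta)r)+\vol B(u,\delta r)\le2^{-n}\vol B(x,2(1-\delta)r).
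\]
The Bishop--Gromov inequality gives $\vol B(u,\delta r)\ge c(\delta r)^n$ with
$c>0$ depending only on $\A$. Dividing by $r^n$ and passing to the limit, we
get $\theta(z)<\theta(x)$. This contradicts Theorem~\ref{thm:pet}.

By \eqref{eq:lip}, $h$ shortens every path in $U_e$ by a factor of at least
$2$, and $h(U_e)\subset U_e$. So if a geodesic $[xy]$ lies in $U_e$, then
\[
|\log_ex\ \log_ey|=\lim_{j\to\infty}2^j|h^j(x)h^j(y)|\le|xy|.
\]
The opposite inequality holds by comparison. Thus $\log_e$ locally preserves
distances.

Let $K\subset T_e$ be the compact set of initial vectors of all geodesics
$[0,1]\to\A$ from $e$. The endpoint map $K\to\A$ is $1$-Lipschitz. Let
$K_0\subset K$ be the closed set of vectors with endpoint outside $U_e$. Then
$\log_e$ is a homeomorphism onto $K\setminus K_0$, and it remains to see that
this set is open in $T_e$.

If $v\in K\setminus K_0$, the segment $[ov]$ misses $K_0$, and so does $[ov']$
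for all $v'$ near $v$. A maximal geodesic from $e$ ends outside $U_e$. Hence
$v'\in K$ whenever $v'$ points in the direction of a geodesic. Such $v'$ are
dense, so $K$ contains a neighborhood of $v$.
\end{proof}

\begin{cor}\label{cor:local}
\leavevmode
\begin{enumerate}
\item[(a)] Along every unit speed geodesic in $U_e$ we have $f_e''=1$.
\item[(b)] Any two interior points of a geodesic from $e$ have homothetic
neighborhoods.
\item[(c)] The function $|\nabla f_e-\nabla f_{e'}|$ is locally constant on
$U_e\cap U_{e'}$.
\end{enumerate}
\end{cor}

\begin{proof}
Statements (a) and (b) hold for the vertex of any cone, so they follow from
Proposition~\ref{prop:log}.

By (a), $\ell=f_e-f_{e'}$ is affine along geodesics in $U_e\cap U_{e'}$. View
this set in $T_e$. Two nearby points of it lie in a flat sector (possibly a
ray) with vertex $o$. Near these points, the restriction of $\ell$ to the
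sector agrees with an affine function, and $\ell-d\ell(\nabla f_e)$ is the
value of that function at $o$. So $\ell-d\ell(\nabla f_e)$ is locally constant.
By symmetry, so is $\ell-d\ell(\nabla f_{e'})$. Their difference is
$|\nabla f_e-\nabla f_{e'}|^2$ up to sign.
\end{proof}

The next lemma will be applied twice. The part of it that produces a cone from
a quadratic function is a local version of a result of Alexander and Bishop
\cite{AB}; we prove it directly.

\begin{keylem}\label{key}
Let $J\subset E$ and $x\in\bigcap_{e\in J}U_e$. Suppose that near $x$ we have
$G=M\bigl((f_e)_{e\in J}\bigr)$, where $M$ is a smooth function whose partial
derivatives sum to $1$ identically. Assume that $d_xG(\nabla_xf_e)=0$ for all
$e\in J$.

Then a ball about $x$ is isometric to a ball about the vertex of
$T_x=\R^k\times C$, where $\R^k$ is the affine hull of the vectors
$\nabla_xf_e$, $e\in J$, and $C$ is a cone. For small $c\in C$,
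\[
G(0,c)=G(x)+\tfrac12|c|^2 .
\]
\end{keylem}

\begin{proof}
Let $a_e$ be the partial derivatives of $M$ at $(f_e(x))$, so that
$\sum a_e=1$. The vector $\sum a_e\nabla_xf_e$ is orthogonal to each
$\nabla_xf_e$, so it is zero. Hence the affine hull of these vectors is a
linear subspace $\R^k\subset\Lin_x$, and $T_x=\R^k\times C$.

Choose a ball $B(x,4r)\subset\bigcap_{e\in J}U_e$ and put $F=\sum a_ef_e$.
Then $d_xF=0$, and $F''=1$ along all unit speed geodesics in this ball, by
Corollary~\ref{cor:local}(a). Therefore, in this ball,
\[
F=F(x)+\tfrac12\dist_x^2 .
\]

At a point $y\ne x$ of the ball we have $d_yF=\langle\nu,\cdot\,\rangle$ with
$\nu=\sum a_e\nabla_yf_e\in\Lin_y$. On a direction toward $x$ this differential
equals $-|xy|$, so $|\nu|\ge|xy|$. Thus the gradient of $\dist_x$ has length
$1$ throughout the punctured ball, and its gradient curves prolong every
geodesic from $x$ to length $2r$.

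Take distinct points $y,z\in\bar B(x,r)$. Let $y_t,z_t$ be the points at
fraction $t\in(0,1)$ of $[xy]$ and $[xz]$, and put $\rho(t)=|y_tz_t|$. Along
$[y_tz_t]$ the function $\dist_x^2$ has second derivative $2$, as in the
comparison triangle. So the angles $\beta,\beta'$ of the triangle $xy_tz_t$ at
$y_t,z_t$ equal the comparison angles. By the first variation formula, for
almost all $t$,
\[
t\rho'(t)=|xy_t|\cos\beta+|xz_t|\cos\beta'=\rho(t).
\]
Hence $\rho(t)=t|yz|$, which means that $\log_x$ preserves distances on
$\bar B(x,r)$. Its image is compact and dense in $\bar B(o,r)\subset T_x$, so
it is this entire ball.

Finally, Corollary~\ref{cor:local}(a) gives
$f_e(v)=f_e(x)+\langle\nabla_xf_e,v\rangle+\frac12|v|^2$ on this ball. At
$v=(0,c)$ every $f_e$, $e\in J$, has increased by $\frac12|c|^2$, and therefore
so has $G$.
\end{proof}

\section{Every point of a box is good}\label{sec:orb}

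Here we deduce Theorem~\ref{main1} from the following statement, which is
proved in Subsection~\ref{sub:codim2}.

\begin{prop}\label{prop:codim2}
Suppose that a ball about $x\in\A$ is isometric to a ball about the vertex of
$\R^{n-2}\times C$, where $C$ is a two-dimensional cone. Then $C$ is a plane, a
half-plane, a quadrant, or the cone over a circle of length $\pi$. In
particular, $x$ is good.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Theorem~\ref{thm:dev}, we have to show that the compact set $Z$ of points
that are not good is empty. Suppose it is not. We maximize over $Z$ a smoothed
version of $\min_ef_e$.

Choose $\delta>0$ with $4\delta<|ee'|^2$ for all distinct $e,e'\in E$. Let
$M\colon\R^E\to\R$ be the convolution of $\min_et_e$ with a smooth probability
density supported in $[-\delta,\delta]^E$. Adding a constant to all arguments
adds the same constant to $M$, so its partial derivatives sum to $1$. Let $x$
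be a maximum point of $G=M\bigl((f_e)_{e\in E}\bigr)$ on $Z$, and put
\[
J=\{e\in E: f_e(x)\le\min_{e'}f_{e'}(x)+2\delta\}.
\]
Near $x$, the function $G$ depends only on the $f_e$ with $e\in J$. For
$e\in J$ we have $g_{ee'}(x)\ge|ee'|^2-4\delta>0$ for all $e'\neq e$, so
$x\in U_e$ by Corollary~\ref{cor:cut}.

If $e\in J$ and $e\ne x$, then by Corollary~\ref{cor:local}(b) the geodesic
from $e$ through $x$ lies in $Z$ on both sides of $x$. Hence
$d_xG(\nabla_xf_e)=0$; for $e=x$ this is trivial. By the Key Lemma, near $x$
the space is $\R^k\times C$, and $G(0,c)>G(x)$ for small $c\ne o$. So these
points $(0,c)$ are good, and by scaling so are all points $(0,c)$, $c\ne o$,
of $\R^k\times C$.

If $\dim C\ge3$, then $x$ is good by Lemma~\ref{lem:link}. If $\dim C=2$, it is
good by Proposition~\ref{prop:codim2}. If $\dim C\le1$, then $C$ is a point, a
ray or a line, and again $x$ is good. This contradicts $x\in Z$.
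\end{proof}

\subsection{Proof of Proposition~\ref{prop:codim2}}\label{sub:codim2}

We first show that $x$ lies in some cut locus, unless $C$ is a plane.

\begin{lem}\label{lem:regular}
If $x\in U_e$ for all $e\in E$, then $T_x=\R^n$.
\end{lem}

\begin{proof}
Let $U$ be the component of the open set $\bigcap_{e\in E}U_e$ that contains
$x$. Fix $e_0\in E$ and consider on $U$ the function
\[
G=f_{e_0}+\sum_{e\ne e'}\ln g_{ee'} .
\]
By Corollary~\ref{cor:cut}, it tends to $-\infty$ at the boundary of $U$, so it
has a maximum at some $y\in U$. The functions $g_{ee'}$ depend only on
differences of the $f_e$, so the Key Lemma applies at $y$ with $J=E$. By
maximality, the cone that it provides is a single point. Thus the vectors
$\nabla_yf_e$ have an $n$-dimensional affine hull.

By Corollary~\ref{cor:local}(c), the vectors $\nabla_xf_e\in\Lin_x$ have the
same mutual distances as the vectors $\nabla_yf_e$. Hence $\dim\Lin_x=n$.
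\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:codim2}]
Assume that $C$ is neither a plane nor a half-plane. Let $P$ be a small
neighborhood of $x$ in $\R^{n-2}\times\{o\}$. We may replace $x$ by a point of
$P$ at which the number of positive functions $g_{ee'}$ is maximal. Then, after
shrinking $P$, each $g_{ee'}$ that vanishes at $x$ vanishes on all of $P$. Note
that $\Lin_x=\R^{n-2}$ is the tangent space of $P$.

By Lemma~\ref{lem:regular}, $x\notin U_e$ for some $e\in E$. Choose such an $e$
closest to $x$. By Corollary~\ref{cor:cut}, $g_{ee'}(x)=0$ for some $e'$. For
any such $e'$ we have $|e'x|<|ex|$, so $x\in U_{e'}$ and $\nabla_xf_{e'}$ is
tangent to $P$. Moreover $f_{e'}-f_e$ is constant on $P$. Therefore the vector
$\nabla_xf_{e'}$ is determined by $f_e|_P$. This vector determines $e'$, so
$e'$ is unique.

Put $g=g_{ee'}$. In a small ball about $x$, contained in $U_{e'}$, we now have
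\[
U_e=\{g>0\}.
\]
On this set $g$ is affine along geodesics, by Corollary~\ref{cor:local}(a), and
$d_yg=\langle\nu,\cdot\,\rangle$ for some $\nu\in\Lin_y$.

Let $D$ be a small disc about $x$ in the slice $\{0\}\times C$. If $g$ vanished
on a nonempty open subset of $D$, then by $(*)$ it would vanish on all segments
from this subset to the points of $P$ near $x$. These segments cover an open
subset of $\A$, whereas $U_e$ is dense. So $\{g>0\}$ is dense in $D$.

If $C$ is the cone over a circle, Lemma~\ref{lem:plane} shows that this circle
has length $\pi$. Otherwise $C$ is a sector of angle $\beta<\pi$. At a point
$y$ on a side of $D$ with $g(y)>0$, the normal derivative of $g$ is zero, since
$\nu\in\Lin_y$. Hence the even extension of $g$ to the double of $D$ is still
locally affine where it is positive. Lemma~\ref{lem:plane} gives $2\beta=\pi$.
\end{proof}

\section{The group of a box}\label{sec:group}

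We turn to Theorem~\ref{main2}. The $2^n$ vertices of the cube lie in different
$W$-orbits, and affine conjugation preserves orbits and singular points. So the
first assertion follows from Proposition~\ref{prop:singular} and
Theorem~\ref{thm:bound}. For the second one, write a given box as
$\A=\R^n/\Gamma$ using Theorem~\ref{main1}.

\begin{nota}
Let $\Lambda\subset\R^n$ be the set of singular points, that is, the preimage
of $E$. For $x\in\Lambda$, let $x+P_x$ be the closed Voronoi cell of $x$ with
respect to $\Lambda$; it is a convex polytope. Let $S_x$ be the set of vectors
$w$ such that $x+w\in\Lambda$ and the cells of $x$ and $x+w$ share a facet.
Thus
\[
P_x=\{v: 2\langle v,w\rangle\le|w|^2\text{ for all }w\in S_x\},
\]
and $P_x$ determines $S_x$. Elements of $\Gamma$ act on vectors by their linear
parts. No nonzero vector is fixed by all of $\Gamma_x$.
\end{nota}

The theorem will follow from two statements, proved in
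Subsection~\ref{sub:cells}. The second half of the first one is the
``reflection property'' of \cite{Leb}.

\begin{lem}\label{lem:reflect}
Let $x\in\Lambda$. The Voronoi cell of $x$ with respect to the orbit
$\Gamma x$ is $x+2P_x$. If $w\in S_x$, then every element of $\Gamma_x$ and of
$\Gamma_{x+w}$ sends $w$ to $\pm w$.
\end{lem}

\begin{prop}\label{prop:cells}
If $w\in S_x$, then $P_{x+w}=P_x$.
\end{prop}

\begin{proof}[End of the proof of Theorem~\ref{main2}]
Any two cells of a Voronoi tiling are joined by a chain of cells with common
facets. So by Proposition~\ref{prop:cells} all $P_x$ coincide, and all $S_x$
equal one set $S=-S$. Put the origin at a point of $\Lambda$, and let $L$ be
the additive group generated by $S$. Following chains of cells, we get
$\Lambda=L$, so $L$ is a lattice of rank $n$. The same argument for the orbit
of the origin, together with Lemma~\ref{lem:reflect}, gives $\Gamma0=2L$.

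For $p\in2L$ and $w\in S$, some element of $\Gamma_{p+w}$ reverses $w$, and so
sends $p$ to $p+2w$. Hence the subgroup generated by the stabilizers of
singular points is transitive on $\Gamma0$. It contains $\Gamma_0$, so it
equals $\Gamma$. By Lemma~\ref{lem:reflect}, $\Gamma$ therefore acts on each
$w\in S$ by a character $\Gamma\to\{\pm1\}$.

Sort the vectors of $S$ into classes by this character. Different classes are
orthogonal, so $L$ is the direct sum of the lattices they generate. Choose a
basis in each summand. In the resulting coordinates $\Lambda=\Z^n$, the linear
parts of $\Gamma$ are diagonal with entries $\pm1$, and the translation parts
lie in $\Gamma0=2\Z^n$. Thus $\Gamma\subset W$, and all vertices of the cube
are singular.
\end{proof}

\subsection{Adjacent Voronoi cells}\label{sub:cells}

\begin{proof}[Proof of Lemma~\ref{lem:reflect}]
Let $e$ be the image of $x$. The cell of $x$ with respect to $\Gamma x$
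consists of the points $p$ for which $[xp]$ projects to a geodesic of $\A$. By
Lemma~\ref{lem:mid}, the midpoint of such a segment lies in $x+P_x$.
Conversely, if $v$ is interior to $P_x$, then $[x,x+v]$ projects to a geodesic
from $e$ to a point of $V_e$. By Corollary~\ref{cor:cut} this geodesic extends
to twice its length, and the extension lifts to a shortest path, which must be
$[x,x+2v]$. This proves the first statement.

The rest is Voronoi's classical argument on facet vectors \cite{Vor}. Let
$w\in S_x$ and $y=x+w$. The cell $x+2P_x$ has a facet $Q$ in the hyperplane
$y+w^\perp$. This hyperplane bisects $x$ and another point of $\Gamma x$, so
both points $y\pm w$ lie in $\Gamma x$. If an element of $\Gamma_y$ sends $w$
to $w'$, then also $y\pm w'\in\Gamma x$. For $p\in Q$,
\[
|p-y-w'|^2+|p-y+w'|^2=|p-y-w|^2+|p-y+w|^2,
\]
and both terms on the right equal $\dist(p,\Gamma x)^2$. So both terms on the
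left do as well, and $p-y\perp w'$. Since $Q$ spans the hyperplane, $w'=\pm w$.
The statement for $\Gamma_x$ follows by symmetry, as $-w\in S_y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cells}]
Put $y=x+w$ and $H=\Gamma_x\cap\Gamma_y$. Let $F\ni w$ be the subspace of
vectors fixed by $H$. By Lemma~\ref{lem:reflect}, each vector of $S_x\cup S_y$
is either fixed by $H$ or reversed by an element of $H$, so it lies in $F$ or
in $F^\perp$. Hence
\[
P_x=P_x'\times P_x'',\qquad P_y=P_y'\times P_y''
\]
with respect to $\R^n=F\oplus F^\perp$. The common facet of the two cells is
normal to $w\in F$. Projecting it to $F^\perp$, we get $P_x''=P_y''$.

Now take $u\in S_x\cap F$ and put $z=x+u$. By Lemma~\ref{lem:reflect}, the
groups $H$ and $\Gamma_x\cap\Gamma_z$ have index $2$ in $\Gamma_x$, and the
second has index $2$ in $\Gamma_z$. Since $H$ fixes $z$, these two groups
coincide. Therefore any $\gamma\in\Gamma_x\setminus H$ preserves $F$ and acts
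on it as an involution. A vector of $F$ fixed by $\gamma$ is fixed by all of
$\Gamma_x$, so this involution is $-1$. The same holds for any
$\gamma'\in\Gamma_z\setminus H$.

Thus $\gamma$ and $\gamma'$ act on $x+F$ as the central symmetries at $x$ and
$z$, and $\gamma'\gamma(y)=y+2u$. So $y+2u\in\Gamma y$, and by
Lemma~\ref{lem:reflect} the polytope $P_y$ lies in the half-space
$2\langle v,u\rangle\le|u|^2$. As this holds for all $u\in S_x\cap F$, we get
$P_y'\subset P_x'$. Exchanging $x$ and $y$ gives the opposite inclusion.
\end{proof}

\section{Comments}

Extremality and the number $2^n$ enter the proof of Theorem~\ref{main1} only
through Subsection~\ref{sub:bound}. What is used afterwards is that the cut
loci are the zero sets of the functions $g_{ee'}$, and that the midpoint maps
scale volume exactly.

It is conjectured that the bound $2^n$ holds also for the number of minimal
extremal subsets of a compact nonnegatively curved space; see \cite{KLP}, and
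\cite{Leb} for the version about maximal finite subgroups of crystallographic
groups. The argument above does not address this conjecture.

\end{document}
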